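\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Ws}{W^{\rm s}}
\newcommand{\Wu}{W^{\rm u}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\mass}{\mathrm{mass}}
\newcommand{\codim}{\mathop{\rm codim}}
\newcommand{\Clim}{\mathop{\textrm{C-lim}}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Lobe Volumes for Volume-Preserving Maps\\ without Regularity of the Generating Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
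\maketitle

\begin{abstract}
We study the lobes formed by the stable and unstable manifolds of two normally hyperbolic invariant manifolds of an exact volume-preserving map. Lomel\'{\i} and Meiss expressed the lobe volume as a series of integrals of a generating form over the primary intersection. They assumed that the invariant manifolds have low dimension and that the iterates of the form decay. We remove both assumptions. In codimension three or more, the series always converges exponentially to the volume. In codimension two it needs a boundary term, which we determine. This term cannot be avoided: for a homoclinic invariant circle in $\Rset^3$, the uncorrected series can miss the volume for every generating form and every fundamental domain.
\end{abstract}

\section{Introduction}

Orbits leave a resonance zone through its lobes, so the volume of a lobe is the basic quantity in estimates of escape rates \cite{MMP84,Meiss97}. For an area-preserving map, one can find it without constructing the lobe: it is the difference between the actions of two homoclinic orbits \cite{MMP84,BK84,MMP87,Easton91}. MacKay obtained the corresponding result for three-dimensional incompressible flows \cite{MacKay94}.

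Lomel\'{\i} and Meiss \cite{LM09} extended this theory to exact volume-preserving maps $f$ in dimension $n$. The role of the Lagrangian is then played by an $(n-2)$-form $\lambda$. Their lobe $\cE$ lies between the codimension-one manifolds $\Ws(A)$ and $\Wu(B)$ of two normally hyperbolic invariant manifolds, and in general it must be closed by a cap and its image. If $\eta$ is the part of the primary intersection in one fundamental domain, their Thm.~4 states that
\begin{equation}\label{eq:LM}
 \Vol(\cE)=\sum_{k\in\Zset}\int_\eta (f^k)^*\lambda \;.
\end{equation}
Besides the existence of the lobe, two things are assumed. The dimensions of $A$ and $B$ are at most $(n-1)/2$, and $\lambda$ is \emph{regular}: its forward iterates tend to zero on $\Ws(A)$, and its backward iterates on $\Wu(B)$.

These assumptions leave out important cases. The first excludes a two-dimensional normally hyperbolic manifold of a four-dimensional symplectic map. The second can fail for an invariant circle in three dimensions. In the second remark after their theorem, Lomel\'{\i} and Meiss suggest that regularity is unnecessary when $A=B$, perhaps after a good choice of fundamental domains. For $A\ne B$ they ask whether $\lambda$ can be made regular by adding a closed form.

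Later formulas concern lobes without caps. Mosovsky and Meiss \cite{MM12} treat transitory flows. The review \cite{Meiss15} gives the series for two patches of invariant manifold that share their whole boundary, and its Questions~IV ask about resonance zones of two-dimensional normally hyperbolic sets in four dimensions. Firmbach, B\"acker and Ketzmerick \cite{FBK23} compute such fluxes from periodic invariant manifolds. As far as we know, the theorem of \cite{LM09} has remained the most general one for lobes with caps.

Our main result, Thm.~\ref{thm:main} in \S\ref{sec:volume}, assumes nothing about the dimensions of $A$ and $B$ or about $\lambda$. It states that, for some $\rho<1$,
\[
 \Vol(\cE)=\sum_{k=-t}^{t-1}\int_\eta (f^k)^*\lambda
 +\int_{f^{-t}(\hat\gamma)}\lambda-\int_{f^t(\hat\sigma)}\lambda+O(\rho^t)\;.
\]
Here $\hat\sigma\subset A$ and $\hat\gamma\subset B$ are the \emph{shadows} of the two edges of the cap, obtained by projecting along the strong stable and unstable fibers. They vanish in codimension three or more, so that \eqref{eq:LM} is then always true. Comparing the action of an orbit with that of its asymptotic orbits is an idea from the theory of the scattering map, due to Delshams, de la Llave and Seara \cite{DLS08}. Our argument does not need the projections to be differentiable.

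The bookkeeping with Stokes' theorem is that of \cite{LM09}. The new work is in the estimates of \S\ref{sec:nhim}, which replace pointwise decay of forms by decay of their integrals. In \S\ref{sec:defect} we evaluate the boundary term for invariant circles and for symplectic maps. The example in \S\ref{sec:example} shows that both suggestions of \cite{LM09} fail in general.

\section{Exact volume-preserving maps}\label{sec:exact}

Throughout, $M$ is a smooth manifold of dimension $n\ge3$ with a volume form $\Omega=d\alpha$. The map $f$ is a smooth diffeomorphism with
\begin{equation}\label{eq:exact}
 f^*\alpha-\alpha=d\lambda
\end{equation}
for a smooth \emph{generating form} $\lambda$. We integrate forms over chains, and our conventions for these are in the Appendix.

Neither $\alpha$ nor $\lambda$ is unique, but some integrals of $\lambda$ do not depend on the choice. Suppose that $M=\Rset^n$ and that $Z$ is an $(n-2)$-cycle with $f(Z)=Z$. Write $Z=\partial D$. Then $f(D)-D$ is a cycle, so it equals $\partial Y$ for some $Y$, and
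\begin{equation}\label{eq:period}
 \int_Z\lambda=\int_{f(D)-D}\alpha=\int_Y\Omega\;.
\end{equation}
Thus this period is the net volume carried through $Z$ by one iteration, whatever $\alpha$ and $\lambda$ are.

\section{Normally hyperbolic invariant manifolds}\label{sec:nhim}

We use the definition of \cite{LM09} in its weakest form, the case $r=1$.

\begin{defi}[Normal Hyperbolicity]
A compact, invariant $C^1$ submanifold $A$ without boundary is \emph{normally hyperbolic} if there are a continuous invariant splitting $T_AM=E^{\rm s}\oplus TA\oplus E^{\rm u}$ and constants $C>0$, $\kappa>0$ and $\mu\ge1$, with $\kappa\mu<1$, such that for all $t\ge0$
\[
 \|Df^t|E^{\rm s}\|\le C\kappa^t\;,\qquad \|Df^{-t}|E^{\rm u}\|\le C\kappa^t\;,\qquad \|Df^{\pm t}|TA\|\le C\mu^t\;.
\]
\end{defi}

In this section $\dim E^{\rm u}=1$, so that $W=\Ws(A)$ is a hypersurface. Set $m=\dim A$ and $d=\dim E^{\rm s}$. Then $m+d=n-1$ and $\codim A=d+1$. After an arbitrarily small increase of $\kappa$ and $\mu$, we can choose a continuous metric for which the splitting is orthogonal and $C=1$. The increase is harmless, since our final rates are stated with strict inequalities.

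We rely on the following standard facts \cite{Fenichel74}, \cite[Thm.~4.1]{HPS77}. The set $W$ is an injectively immersed $C^1$ manifold tangent to $E^{\rm s}\oplus TA$ along $A$. We always give it its manifold topology. There is a continuous retraction $\pi:W\to A$ that commutes with $f$, and $\dist(f^t(x),f^t(\pi x))\to0$ uniformly on compact subsets of $W$. Near $A$, the fibers of $\pi$ form a continuous family of $C^1$ disks. The tangent spaces of the fibers form a continuous invariant bundle $V\subset TW$, equal to $E^{\rm s}$ on $A$.

\subsection{Pointwise Estimates}

For a positive function $g$, write $g_t(x)=\prod_{i=0}^{t-1}g(f^i(x))$. The symbol $e^{o(t)}$ denotes a positive factor whose logarithm is $o(t)$, uniformly in the points considered. If $g$ is continuous on $W$, then $\log g(f^i(x))-\log g(f^i(\pi x))\to0$. Hence, on compact sets,
\begin{equation}\label{eq:distortion}
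 g_t(x)=e^{o(t)}g_t(\pi x)\;.
\end{equation}
For $a\in A$, let $J(a)$ be the absolute Jacobian of $f|A$ and let $s(a)=\|Df|E^{\rm s}_a\|$. Finally, let $N^j_t(x)$ be the largest factor by which $Df^t$ expands $j$-dimensional volume in $T_xW$.

\begin{lem}\label{lem:pointwise}
We have $d\ge1$. Uniformly for $x$ in a compact subset of $W$, and with $a=\pi x$,
\begin{equation}\label{eq:top}
 N^{n-1}_t(x)\le e^{o(t)}\kappa^t\;,\qquad
 N^{n-2}_t(x)\le e^{o(t)}\kappa^{(d-1)t}J_t(a)\;.
\end{equation}
If $d=1$, then also
\begin{equation}\label{eq:done}
 N^{n-3}_t(x)\le e^{o(t)}\mu^tJ_t(a)\;,\quad
 \dist(f^t(x),f^t(a))\le e^{o(t)}s_t(a)\;,\quad
 s_t(a)J_t(a)\le C\kappa^t\;.
\end{equation}
\end{lem}

\begin{proof}
Since $f$ preserves $\Omega$ and $A$ is compact, the Jacobian of $Df^t$ on $T_aM$ is bounded independently of $t$. The line $E^{\rm u}$ is stretched by at least $\kappa^{-t}$, so the Jacobian on $T_aW$ is at most $C\kappa^t$. For $d=1$ this is the last inequality of \eqref{eq:done}. It also excludes $d=0$, for then the Jacobian of $f^t|A$ would tend to zero uniformly.

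The map $Df|T_aW$ has $m$ singular values in $[\mu^{-1},\mu]$, whose product is $J(a)$. Its other $d$ singular values are at most $\kappa<\mu^{-1}$. Therefore $N_1^{n-2}(a)\le\kappa^{d-1}J(a)$, and $N_1^{n-3}(a)\le\mu J(a)$ when $d=1$. Now $N^j_t(x)\le\prod_{i<t}N^j_1(f^i(x))$, so \eqref{eq:distortion} gives the three bounds on $N^j_t$.

When $d=1$, the points $a$ and $x$ are joined by an arc of bounded length in a fiber of $\pi$. By \eqref{eq:distortion} for $g=\|Df|V\|$, the map $f^t$ multiplies its length by $e^{o(t)}s_t(a)$.
\end{proof}

The first inequality of \eqref{eq:top} shows that every $(n-1)$-form decays on $W$, whatever the dimension of $A$. The difficulty lies with $(n-2)$-forms.

\subsection{Codimension at Least Three}

Even when $d\ge2$, an $(n-2)$-form can grow exponentially. For example, let $g$ be the M\"obius map of the round sphere $S^2$ induced by $w\mapsto\mu w$, with Jacobian $J$, and suppose that $\kappa\mu<1<\kappa\mu^2$. The map
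\[
 f(a,v_1,v_2,z)=\big(g(a),\;\kappa v_1,\;\mu^{-2}v_2,\;\mu^2z/(\kappa J(a))\big)
\]
preserves volume on $S^2\times\Rset^3$, and $S^2\times\{0\}$ is normally hyperbolic. The iterates of $(\text{area form})\wedge dv_1$ grow like $(\kappa\mu^2)^t$ over the repelling point of $g$. The next lemma shows that such growth is confined to a small part of any hypersurface.

\begin{lem}\label{lem:area}
Suppose that $d\ge2$ and that $\sigma$ is a compact $C^1$ hypersurface of $W$, possibly with boundary. Then the $(n-2)$-dimensional volume of $f^t(\sigma)$ is $O(\rho^t)$ for every $\rho>\mu\kappa^{d-1}$.
\end{lem}

\begin{proof}
We first show that for every compact $K\subset W$,
\begin{equation}\label{eq:mean}
 \int_K J_t(\pi x)\,dx\le e^{o(t)}\;,
\end{equation}
where $dx$ is the Riemannian volume of $W$. A fixed iterate carries $K$ into any given neighborhood of $A$, so it suffices to prove this for one such neighborhood.

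Let $r$ and $R$ be $C^1$ retractions of neighborhoods in $M$ onto $A$ and onto a local stable manifold. Choose smooth vector fields $Y_1,\dots,Y_l$ that span $TM$ along $A$. For small $v\in\Rset^l$ and $a\in A$, put
\[
 i_v(a)=R\Big(\exp_a\sum_j v_jY_j(a)\Big)\;,
\]
using any smooth metric for the exponential map. As $v\to0$, the map $i_v$ tends in $C^1$ to the inclusion of $A$. Moreover, $(a,v)\mapsto i_v(a)$ is a submersion into $W$ near $A\times\{0\}$.

Extend $TA$ to a continuous complement $H$ of $V$ near $A$. Consider an $m$-plane at $x$ that is a graph over $H$ with slope $q\le 1$. Its image has slope at most $(\kappa\mu+o(1))q+o(1)$, where $o(1)\to0$ as $x\to A$. For $|v|$ small, the tangent planes of $f^t(i_v(A))$ therefore stay close to $TA$ for all $t\ge0$, and they converge to $TA$ uniformly. This has two consequences.

First, $r\circ f^t\circ i_v:A\to A$ is a local diffeomorphism, hence a covering. It is homotopic to $f^t|A$, so it is one-to-one. Thus $f^t(i_v(A))$ is a graph of bounded slope over $A$, and its $m$-volume is bounded. Second, as in \eqref{eq:distortion}, the Jacobian of $f^t\circ i_v$ at $a$ is $e^{o(t)}J_t(\pi i_v(a))$. Together these give
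\[
 \int_A J_t(\pi i_v(a))\,da\le e^{o(t)}\;.
\]
Now integrate over $v$ in a small ball. Because $(a,v)\mapsto i_v(a)$ is a submersion, the image of $da\,dv$ dominates a positive multiple of $dx$ on a neighborhood of $A$. This proves \eqref{eq:mean}.

To pass from $K$ to $\sigma$, fix $\mu_1>\mu$ and set $\delta=\mu_1^{-t}$. Let $K$ be a compact neighborhood of $\sigma$, and let $B(x,\delta)$ denote a ball in $W$. By \eqref{eq:distortion}, $\|Df^i|TW\|\le e^{o(i)}\mu^i$ on $K$. For $x\in\sigma$, $y\in B(x,\delta)$ and $0\le i\le t$, it follows that
\[
 \dist(f^i(x),f^i(y))\le e^{o(t)}(\mu/\mu_1)^t\to0\;.
\]
Since $\log J\circ\pi$ is uniformly continuous on compact sets, $J_t(\pi x)=e^{o(t)}J_t(\pi y)$. Averaging over the ball gives
\[
 J_t(\pi x)\le e^{o(t)}\delta^{-(n-1)}\int_{B(x,\delta)}J_t(\pi y)\,dy\;.
\]
A ball of radius $\delta$ meets $\sigma$ in a set of $(n-2)$-volume at most $C\delta^{n-2}$. By Fubini's theorem and \eqref{eq:mean},
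\[
 \int_\sigma J_t\circ\pi\le e^{o(t)}\delta^{-1}\int_KJ_t(\pi y)\,dy\le e^{o(t)}\mu_1^t\;.
\]
By \eqref{eq:top}, the volume of $f^t(\sigma)$ is at most $e^{o(t)}(\mu_1\kappa^{d-1})^t$. Since $\mu_1>\mu$ was arbitrary, the lemma follows.
\end{proof}

\subsection{Codimension Two}

When $d=1$, a hypersurface of $W$ has the same dimension as $A$, and its iterates need not shrink. They approach the iterates of a fixed chain in $A$. We would like to define this chain as $\pi(\sigma)$, but $\pi$ is only known to be continuous, so we construct it as a limit. As before, $r$ is a $C^1$ retraction onto $A$.

\begin{lem}[Shadow]\label{lem:shadow}
Suppose that $d=1$ and that $\sigma$ is an $(n-2)$-chain in $W$. Then the chains $f^{-t}rf^t(\sigma)$ converge in mass to a current $\hat\sigma$ on $A$, given by an integrable, integer-valued multiplicity. For every smooth $(n-2)$-form $\omega$ on $M$ and every $\rho>\kappa\mu$,
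\begin{equation}\label{eq:shadow}
 \int_{f^t(\sigma)}\omega-\int_{f^t(\hat\sigma)}\omega=O(\rho^t)\;.
\end{equation}
\end{lem}

\begin{proof}
We may assume that $\rho<1$. Let $\zeta=\partial\sigma$, and for large $t$ let $T_t=rf^t(\sigma)$. For a point $x$ of $\sigma$ we write $a=\pi x$.

Join each point $y$ near $A$ to $r(y)$ by the short geodesic of a smooth metric. Its length is at most $C\dist(y,A)$. The homotopy formula \eqref{eq:homotopy}, Stokes' theorem and Lem.~\ref{lem:pointwise} give
\begin{equation}\label{eq:first}
\begin{split}
 \Big|\int_{f^t(\sigma)}\omega-\int_{T_t}\omega\Big|
 &\le C\sup_x\,\dist(f^t(x),A)\,\big(N^{n-2}_t(x)+N^{n-3}_t(x)\big)\\
 &\le e^{o(t)}\sup_a s_t(a)J_t(a)(1+\mu^t)\le e^{o(t)}(\kappa\mu)^t\;.
\end{split}
\end{equation}

Next we compare $T_{k+1}$ with $f(T_k)$. Let $G(\cdot,y)$ be the image under $r$ of the short geodesic from $f(r(y))$ to $r(f(y))$. This is a $C^1$ homotopy with values in $A$, whose speed is at most $C\dist(y,A)$. The chain $G([0,1]\times f^k(\sigma))$ vanishes, because its dimension exceeds that of $A$. So \eqref{eq:homotopy} reduces to
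\[
 D_k\equiv T_{k+1}-f(T_k)=G\big([0,1]\times f^k(\zeta)\big)\;.
\]

We estimate the mass of $f^{t-k-1}(D_k)$ for $0\le t\le k$. Let $z$ be a point of the track $G([0,1],f^k(x))$. By \eqref{eq:done}, it lies within $e^{o(k)}\kappa^k$ of $f^{k+1}(a)$. The first $k+1$ preimages of these two points then stay within $e^{o(k)}(\kappa\mu)^k$ of each other, and this bound tends to zero. By uniform continuity of $\log J$, the Jacobian of $f^{t-k-1}|A$ at $z$ is $e^{o(k)}J_t(a)/J_{k+1}(a)$, uniformly in $t$. Multiplying by the length of the track and by the bound for $N^{n-3}_k(x)$ gives
\begin{equation}\label{eq:second}
\begin{split}
 \mass\big(f^{t-k-1}(D_k)\big)
 &\le e^{o(k)}\sup_a\frac{J_t(a)}{J_{k+1}(a)}\,s_k(a)\,\mu^kJ_k(a)\\
 &\le e^{o(k)}\mu^k\kappa^{k-t}\sup_a s_t(a)J_t(a)\le e^{o(k)}(\kappa\mu)^k\;.
\end{split}
\end{equation}

Since $f^{-k-1}(T_{k+1})-f^{-k}(T_k)=f^{-k-1}(D_k)$, the case $t=0$ shows that $f^{-k}(T_k)$ is a Cauchy sequence in mass. For top-dimensional chains in $A$, mass is the $L^1$ norm of the multiplicity. Hence the limit $\hat\sigma$ exists and has the stated form. Finally,
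\[
 f^t(\hat\sigma)-T_t=\sum_{k\ge t}f^{t-k-1}(D_k)
\]
has mass $O(\rho^t)$ by \eqref{eq:second}. Together with \eqref{eq:first}, this proves \eqref{eq:shadow}.
\end{proof}

\begin{remark}
The maps $f^{-t}rf^t$ converge uniformly to $\pi$ on compact sets, since their distance from $\pi$ is at most $e^{o(t)}(\kappa\mu)^t$. In particular, if $A$ is a circle and $\sigma$ is an arc, then $\hat\sigma$ is just the path $\pi\circ\sigma$.
\end{remark}

All of the results of this section, applied to $f^{-1}$, hold for a codimension-one unstable manifold $\Wu(B)$.

\section{Lobes}\label{sec:lobes}

We recall the construction of \cite{LM09}. A \emph{proper boundary} in $\Ws(A)$ is a hypersurface that bounds a trapping neighborhood of $A$ in $\Ws(A)$. The region between it and its image is a \emph{fundamental domain}. The same definitions, with $f^{-1}$ for trapping, apply to $\Wu(B)$. The geometric hypotheses of \cite{LM09} are as follows.
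\begin{description}
\item[(H1)] $A$ and $B$ are normally hyperbolic, of dimension at most $(n-1)/2$.
\item[(H2)] $\Ws(A)$ and $\Wu(B)$ are orientable and have codimension one.
\item[(H3), (H4)] A stable and an unstable fundamental domain meet transversally in a neat submanifold $\eta$, and no forward iterate of the first meets the second.
\item[(H5), (H6)] The two proper boundaries are spanned by a hypersurface, the \emph{cap}, which meets the local invariant manifolds that they bound only along them.
\end{description}
The set $\eta$ cuts the fundamental domains, the proper boundaries and the cap into an exit part and an incoming part. We keep only the exit parts, and we need only the boundary relations among them.

\begin{defi}[Lobe]\label{def:lobe}
Let $A$ and $B$ be normally hyperbolic, of any dimensions and possibly equal, with $\Ws(A)$ and $\Wu(B)$ of codimension one. A \emph{lobe} is an $n$-chain $\cE$, together with chains $\cS,\sigma$ in $\Ws(A)$, chains $\cU,\gamma$ in $\Wu(B)$ and chains $\cC,\eta$ in $M$, such that
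\begin{equation}\label{eq:lobe}
\begin{aligned}
 \partial\cE&=\cU-\cS+\cC-f(\cC)\;, &\qquad \partial\cC&=\sigma-\gamma\;,\\
 \partial\cS&=\eta+\sigma-f(\sigma)\;, & \partial\cU&=\eta+\gamma-f(\gamma)\;.
\end{aligned}
\end{equation}
The edges $\sigma$ and $\gamma$ are oriented regions, possibly empty, in compact $C^1$ hypersurfaces of $\Ws(A)$ and $\Wu(B)$. The volume of the lobe is $\Vol(\cE)=\int_\cE\Omega$.
\end{defi}

These are the relations satisfied by the exit lobe in \cite[\S5.2]{LM09}. They imply that the two edges have a common boundary $\zeta=\partial\sigma=\partial\gamma$, and that $\partial\eta=f(\zeta)-\zeta$.

\section{Lobe Volume}\label{sec:volume}

We denote the partial sums of \eqref{eq:LM} by
\[
 \cA_t=\sum_{k=-t}^{t-1}\int_\eta(f^k)^*\lambda\;.
\]
If $\codim A=2$, let $\hat\sigma$ be the shadow of $\sigma$ given by Lem.~\ref{lem:shadow}; otherwise set $\hat\sigma=0$. Define $\hat\gamma$ on $B$ in the same way, using $f^{-1}$. Fix any $\rho<1$ that exceeds the products $\kappa\mu$ of both $A$ and $B$.

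\subsection{Iterative Formula}

The following identities are those of \cite[\S5.1]{LM09}. Integrate \eqref{eq:exact} over $f^k(\cS)$ for $0\le k<t$, and over $f^k(\cU)$ for $-t\le k<0$. By \eqref{eq:lobe}, the terms containing $\sigma$ and $\gamma$ telescope, leaving
\begin{equation}\label{eq:iterate}
\begin{split}
 -\int_\cS\alpha-\int_\sigma\lambda&=\sum_{k=0}^{t-1}\int_{f^k(\eta)}\lambda-\int_{f^t(\sigma)}\lambda-\int_{f^t(\cS)}\alpha\;,\\
 \int_\cU\alpha+\int_\gamma\lambda&=\sum_{k=-t}^{-1}\int_{f^k(\eta)}\lambda+\int_{f^{-t}(\gamma)}\lambda+\int_{f^{-t}(\cU)}\alpha\;.
\end{split}
\end{equation}
The two left-hand sides add up to $\int_{\partial\cE}\alpha=\Vol(\cE)$, because
\[
 \int_{\cC-f(\cC)}\alpha=-\int_\cC d\lambda=\int_\gamma\lambda-\int_\sigma\lambda\;.
\]

\subsection{Lobe Volume Formula}

\begin{teo}[Lobe Volume]\label{thm:main}
For every lobe of an exact volume-preserving map and every generating form $\lambda$,
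\begin{equation}\label{eq:main}
 \Vol(\cE)=\cA_t+\int_{f^{-t}(\hat\gamma)}\lambda-\int_{f^t(\hat\sigma)}\lambda+O(\rho^t)\;.
\end{equation}
Moreover, with $\eta^{\rm s}=f(\hat\sigma)-\hat\sigma$ and $\eta^{\rm u}=f(\hat\gamma)-\hat\gamma$,
\begin{equation}\label{eq:series}
 \Vol(\cE)=\int_{\hat\gamma}\lambda-\int_{\hat\sigma}\lambda
 +\sum_{k\ge0}\int_{\eta-\eta^{\rm s}}(f^k)^*\lambda
 +\sum_{k<0}\int_{\eta-\eta^{\rm u}}(f^k)^*\lambda\;,
\end{equation}
and the $k$th term is $O(\rho^{|k|})$. In particular, if $A$ and $B$ have codimension at least three, then \eqref{eq:LM} holds and its series converges absolutely.
\end{teo}

\begin{proof}
By the first inequality of \eqref{eq:top}, $\int_{f^t(\cS)}\alpha=O(\rho^t)$. We also have
\[
 \int_{f^t(\sigma)}\lambda=\int_{f^t(\hat\sigma)}\lambda+O(\rho^t)\;.
\]
If $\codim A=2$, this is Lem.~\ref{lem:shadow}. If $\codim A\ge3$, it follows from Lem.~\ref{lem:area}, since then $\hat\sigma=0$ and $\mu\kappa^{d-1}\le\mu\kappa<\rho$. The first line of \eqref{eq:iterate} therefore becomes
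\begin{align*}
 -\int_\cS\alpha-\int_\sigma\lambda
 &=\sum_{k=0}^{t-1}\int_{f^k(\eta)}\lambda-\int_{f^t(\hat\sigma)}\lambda+O(\rho^t)\\
 &=\sum_{k=0}^{t-1}\int_{f^k(\eta-\eta^{\rm s})}\lambda-\int_{\hat\sigma}\lambda+O(\rho^t)\;.
\end{align*}
The same lemmas for $f^{-1}$ turn the second line into
\begin{align*}
 \int_\cU\alpha+\int_\gamma\lambda
 &=\sum_{k=-t}^{-1}\int_{f^k(\eta)}\lambda+\int_{f^{-t}(\hat\gamma)}\lambda+O(\rho^t)\\
 &=\sum_{k=-t}^{-1}\int_{f^k(\eta-\eta^{\rm u})}\lambda+\int_{\hat\gamma}\lambda+O(\rho^t)\;.
\end{align*}
Adding the two results gives \eqref{eq:main} and \eqref{eq:series}. The left-hand sides do not depend on $t$, so subtracting the formulas for consecutive values of $t$ gives the bound on the terms.
\end{proof}

\begin{remark}
Like \eqref{eq:LM}, the formula involves only $(n-2)$-dimensional integrals. The boundary of $\hat\sigma$ is the limit of $f^{-t}rf^t(\zeta)$, so it is determined by the heteroclinic orbits through $\zeta$. When $A$ is connected and orientable, this boundary fixes $\hat\sigma$ up to an integer multiple of $A$.
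\end{remark}

\section{The Boundary Term}\label{sec:defect}

In this section $A$ and $B$ have codimension two. By \eqref{eq:main}, the partial sums $\cA_t$ converge to the volume if and only if
\[
 \int_{f^t(\hat\sigma)}\lambda-\int_{f^{-t}(\hat\gamma)}\lambda\to0\;.
\]
This condition involves only the pullbacks $\lambda|_A$ and $\lambda|_B$. We first ask when these can be made to vanish. As in \cite{LM09}, a form is regular if its iterates tend to zero uniformly on compact subsets of the stable or unstable manifold, which includes $A$ or $B$ itself.

\begin{pro}\label{pro:gauge}
If $\lambda$ is regular, then $\lambda|_A=0$ and $\lambda|_B=0$. These two conditions alone imply \eqref{eq:LM}. Suppose further that $A$ and $B$ are smooth, connected and orientable, and are equal or disjoint. Then the two conditions can be arranged by adding a closed form to $\lambda$ if and only if some closed form on $M$ has the same integrals over $A$ and over $B$ as $\lambda$.
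\end{pro}

\begin{proof}
The form $\lambda|_A$ has top degree, so $\int_A|\lambda|=\int_A|(f^t)^*\lambda|$. This tends to zero when $\lambda$ is regular, and the same holds on $B$. The second statement follows from \eqref{eq:series}. In the last statement, necessity is clear. For sufficiency, subtract the closed form. The pullbacks to $A$ and $B$ now have zero integral, so they are exact. Extend their primitives to $M$ and subtract the differential of the extension.
\end{proof}

Thus Thm.~\ref{thm:main} contains the theorem of \cite{LM09} for $n\ge3$. When the periods cannot be removed, the boundary term may oscillate, and it is natural to take its mean. We write $\Clim$ for the Ces\`aro limit.

\begin{pro}\label{pro:cesaro}
\begin{enumerate}
\item[\bf a)] Suppose that $f|A$ preserves a continuous volume form $\nu$. Write $\lambda|_A=\ell\nu$, let $\bar\ell$ be the Birkhoff average of $\ell$, and let $j$ be the multiplicity of $\hat\sigma$. Then
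\[
 \Clim_{t\to\infty}\int_{f^t(\hat\sigma)}\lambda=\int_Aj\,\bar\ell\,\nu\;.
\]
\item[\bf b)] Suppose that $A$ is an oriented circle on which $f$ preserves orientation and has irrational rotation number. Let $\nu$ be its invariant probability measure, and let $\nu(\hat\sigma)$ be the signed measure of the shadow. Then
\[
 \Clim_{t\to\infty}\int_{f^t(\hat\sigma)}\lambda=\nu(\hat\sigma)\oint_A\lambda\;.
\]
\end{enumerate}
The same statements hold for $B$, $\hat\gamma$ and $f^{-1}$.
\end{pro}

\begin{proof}
In (a) the integral is $\int_Aj\,(\ell\circ f^t)\,\nu$. Since $j$ is integrable and $\ell$ is bounded, the claim follows from Birkhoff's theorem and dominated convergence.

In (b), the map $f|A$ is uniquely ergodic and $\nu$ has no atoms \cite[Ch.~11]{KH95}. With $c=\oint_A\lambda$, the function $g(a)=\int_{a_0}^a(\lambda-c\nu)$ is therefore single-valued and continuous. The shadow is a finite sum of arcs, from points $a_i$ to points $b_i$, so
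\[
 \int_{f^t(\hat\sigma)}\lambda=c\,\nu(\hat\sigma)+\sum_i\big(g(f^t(b_i))-g(f^t(a_i))\big)\;.
\]
By unique ergodicity, each term of the sum has Ces\`aro limit zero.
\end{proof}

For two such circles in three dimensions, Thm.~\ref{thm:main} gives
\begin{equation}\label{eq:circles}
 \Clim_{t\to\infty}\cA_t=\Vol(\cE)+\nu_A(\hat\sigma)\oint_A\lambda-\nu_B(\hat\gamma)\oint_B\lambda\;.
\end{equation}
When $A=B$, the error in \eqref{eq:LM} is thus the period of $\lambda$ times a difference of asymptotic phases.

\section{Examples}\label{sec:example}

\subsection{Symplectic Maps}

Let $n=2N\ge4$, let $\omega=d\vartheta$ be a symplectic form, and suppose that $f^*\vartheta-\vartheta=dL$. Then \eqref{eq:exact} holds with $\Omega=\omega^N$, $\alpha=\vartheta\wedge\omega^{N-1}$ and $\lambda=L\omega^{N-1}$. Consider a homoclinic lobe of a manifold $A=B$ of codimension two. For $N=2$ this is the situation of \cite[Questions~IV]{Meiss15}, which (H1) excludes. Formula \eqref{eq:series} gives its volume as an exponentially convergent series.

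We can also identify the error in \eqref{eq:LM}. For $v\in TA$ and $w\in E^{\rm s}$ we have $|\omega(v,w)|=|\omega(Df^tv,Df^tw)|\le C(\kappa\mu)^t\to0$, and similarly for $w\in E^{\rm u}$. Hence $A$ is symplectic, as is well known \cite{DLS08}, and $\omega^{N-1}$ is an invariant volume form on it. Let $j^{\rm s}$ and $j^{\rm u}$ be the multiplicities of the two shadows, and let $\bar L$ be the mean action on $A$. Forward and backward averages agree almost everywhere, so Prop.~\ref{pro:cesaro} gives
\[
 \Clim_{t\to\infty}\cA_t=\Vol(\cE)+\int_A(j^{\rm s}-j^{\rm u})\,\bar L\,\omega^{N-1}\;.
\]
Applying \eqref{eq:shadow} to the invariant closed form $\omega^{N-1}$ gives
\[
 \int_A(j^{\rm s}-j^{\rm u})\,\omega^{N-1}=\int_{\sigma-\gamma}\omega^{N-1}=\int_{\partial\cC}\omega^{N-1}=0\;.
\]
Consequently \eqref{eq:LM} is valid in the Ces\`aro sense whenever the mean action is constant almost everywhere on $A$. This includes the case that $f|A$ is ergodic.

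\subsection{A Ring with a Time Delay}

In the nonautonomous Hamiltonian example of \cite{LM09}, all orbits advance in phase at the same rate. We now slow down one homoclinic orbit, which changes the series but not the flux. The barrier is of the kind used for flows in \cite{MacKay94}.

\begin{teo}\label{thm:example}
For every $\Delta\in\Rset$ there is a smooth diffeomorphism of $\Rset^3$ that preserves Euclidean volume and has an invariant circle $A=B$ with an exit lobe satisfying \textup{(H1)--(H6)}, such that
\begin{equation}\label{eq:wrong}
 \Clim_{t\to\infty}\cA_t=\Vol(\cE)+\Delta
\end{equation}
for every choice of $\alpha$, of $\lambda$, and of the proper boundaries and cap. For a suitable $\lambda$, the series in \eqref{eq:LM} converges absolutely to this value. If $\Delta\ne0$, no generating form is regular.
\end{teo}

\begin{proof}
\emph{The flow.} In cylindrical coordinates $(R,\theta,z)$, set $x=\frac12R^2-3$ and $y=z$. Up to sign, $\Omega_0=dx\wedge dy\wedge d\theta$ is the Euclidean volume form. The Hamiltonian $H_0=\frac12y^2-\frac12x^2+\frac13x^3$ has a saddle at the origin, with the homoclinic orbit $x_0(t)=\frac32\,\mathrm{sech}^2(t/2)$. Let $b(x,y)$ be smooth, compactly supported in $x>-3$, and equal to one near the region enclosed by this loop. For a constant $h$ and a small $\varepsilon>0$, put
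\[
 H=b\,\big(h+H_0+\varepsilon x^2\cos\theta\big)\;,\qquad
 X_0=H_y\,\partial_x-H_x\,\partial_y+\partial_\theta\;.
\]
Near the axis and near infinity $X_0$ is a rigid rotation, so it is smooth and complete. Moreover $i_{X_0}\Omega_0=d\beta$, where $\beta=H\,d\theta+(x+3)\,dy$ is smooth on $\Rset^3$. The circle $A=\{x=y=0\}$ is a hyperbolic periodic orbit.

As in \cite{LM09}, only the branches of $\Ws(A)$ and $\Wu(A)$ that follow the loop enter the barrier. Let $\Pi$ be a thin annulus in $\{y=0\}$ around $x=\frac32$; it is transverse to $X_0$. The stable branch crosses $\Pi$ for the last time in a circle $\sigma_0$, and the unstable branch crosses it for the first time in a circle $\gamma_0$. Both are graphs over $\theta$. By Melnikov's formula \cite[\S4.5]{GH83}, the value of $H_0$ on $\gamma_0$ minus its value on $\sigma_0$ is
\[
 -\varepsilon I\sin\theta+O(\varepsilon^2)\;,\qquad I=\int_{-\infty}^\infty x_0(t)^2\cos t\,dt\;,
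\]
with the error in the $C^1$ norm. The Fourier transform of $x_0$ is positive, hence so is that of $x_0^2$, and $I>0$. The circles therefore cross transversally in exactly two points, $p$ and $q$. Let $\Gamma_p$ and $\Gamma_q$ be their orbits. Let $\cC\subset\Pi$ be the disk between the circles on which $\gamma_0$ lies outside $\sigma_0$. Orient $\cC$ so that, with the flow direction placed first, it gives the orientation opposite to $\Omega_0$. Write $\partial\cC=\sigma-\gamma$ with $\sigma\subset\sigma_0$ and $\gamma\subset\gamma_0$, and name the points so that $\partial\sigma=p-q$.

\emph{The time change.} Choose a smooth function $g$, supported in a small ball that meets $\Gamma_q$ and misses $A\cup\Gamma_p$, such that
\[
 \int g\,\Omega_0=0\;,\qquad\int_{\Gamma_q}g\,d\theta=1\;.
\]
Fix a small $\delta\neq0$, and set $w=1+\delta g$, $\Omega=w\Omega_0$ and $X=X_0/w$. Then $i_X\Omega=d\beta$, so the flow $\varphi_t$ of $X$ preserves $\Omega$. We take $f=\varphi_1$. By Moser's theorem \cite{Moser65}, a compactly supported diffeomorphism carries $\Omega$ to $\Omega_0$. All of our claims are invariant under conjugacy, so we can work with $\Omega$.

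The circle $A$ is normally hyperbolic for $f$, and $f$ rotates it by one radian. Its rotation number $1/2\pi$ is irrational, and $\nu=d\theta/2\pi$. For any primitive $\alpha$ of $\Omega$, Cartan's formula gives the generating form
\begin{equation}\label{eq:flowform}
 \lambda=\int_0^1\varphi_t^*(\beta+i_X\alpha)\,dt\;.
\end{equation}
Since $X$ is tangent to $A$, this form satisfies $\lambda|_A=h\,d\theta$. By \eqref{eq:period}, $\oint_A\lambda=2\pi h$ for \emph{every} generating form. By Prop.~\ref{pro:gauge}, none of them is regular when $h\ne0$.

\emph{The lobe.} The circles $\sigma_0$ and $\gamma_0$ are transverse to the flow, so they are proper boundaries. The forward orbit of $\sigma_0$ and the backward orbit of $\gamma_0$ never return to $\Pi$, and no orbit returns to $\Pi$ within time one. Hence the two fundamental domains meet only along arcs of $\Gamma_p$ and $\Gamma_q$, and no forward iterate of the stable one meets the unstable one. The part of $\Pi$ between the circles is a cap. Thus (H1)--(H6) hold.

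Explicitly, let $\Phi(Z)$ be the chain swept out by $Z$ under $\varphi_t$ for $0\le t\le1$, so that $\partial\Phi(Z)=f(Z)-Z-\Phi(\partial Z)$. Then \eqref{eq:lobe} holds with
\[
 \cE=-\Phi(\cC)\;,\quad\cS=-\Phi(\sigma)\;,\quad\cU=-\Phi(\gamma)\;,\quad\eta=\Phi(p-q)\;.
\]
The volume of $\cE$ is the flux of $X_0$ through $\cC$. It depends on neither $h$ nor $\delta$.

\emph{The phases.} Choose a real branch of $\theta$ on $\cC$. Continue it along the flow to the strips $\bigcup_t\varphi_t(\sigma)\subset\Ws(A)$ and $\bigcup_t\varphi_t(\gamma)\subset\Wu(A)$. On these strips define, respectively,
\[
 \psi^{\rm s}=\lim_{t\to\infty}(\theta\circ\varphi_t-t)\;,\qquad
 \psi^{\rm u}=\lim_{t\to-\infty}(\theta\circ\varphi_t-t)\;.
\]
Since $\dot\theta=1/w$ and $w=1$ near $A$, these limits exist and are continuous. They are real lifts of the angles of the projections onto $A$. Along either homoclinic orbit $\psi^{\rm s}-\psi^{\rm u}=\int(1-w)\,d\theta$, so that
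\begin{equation}\label{eq:delay}
 \psi^{\rm s}-\psi^{\rm u}=0\ \text{ on }\Gamma_p\;,\qquad\psi^{\rm s}-\psi^{\rm u}=-\delta\ \text{ on }\Gamma_q\;.
\end{equation}

Now allow any choice of proper boundaries and cap for this lobe. The new edges $\sigma'$ and $\gamma'$ still lie in the two strips. Their common boundary $\zeta'$ lies in $\Gamma_p\cup\Gamma_q$, and the iterates of $\eta'$ add up to $\Gamma_p-\Gamma_q$. Hence $\eta'$ occupies a signed time $1$ on $\Gamma_p$ and $-1$ on $\Gamma_q$. Since $\partial\eta'=f(\zeta')-\zeta'$, the points of $\zeta'$ have total multiplicity $1$ on $\Gamma_p$ and $-1$ on $\Gamma_q$. By the remark after Lem.~\ref{lem:shadow} and by \eqref{eq:delay},
\[
 \nu(\hat\sigma')-\nu(\hat\gamma')=\frac1{2\pi}\int_{\zeta'}(\psi^{\rm s}-\psi^{\rm u})=\frac{\delta}{2\pi}\;.
\]
Formula \eqref{eq:circles} now gives $\Clim\cA_t=\Vol(\cE)+h\delta$, and we obtain \eqref{eq:wrong} by taking $h=\Delta/\delta$.

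Finally, for the form \eqref{eq:flowform}, $\lambda|_A=h\,d\theta$ is invariant under $f$. The integrals over the iterates of $\eta^{\rm s}$ and $\eta^{\rm u}$ in \eqref{eq:series} then vanish, so the series in \eqref{eq:LM} converges absolutely.
\end{proof}

\begin{remark}
For an example with $A\neq B$, replace $H_0$ by $\frac12y^2-\frac14(1-x^2)^2$ and the perturbation by $\varepsilon(1-x^2)^2\cos\theta$, and take the section $\Pi$ in $\{x=0\}$. The invariant circles lie at $x=\pm1$, $y=0$, and both have period $\oint\lambda=2\pi h$. The Melnikov coefficient is $\int\mathrm{sech}^4(t/\sqrt2)\cos t\,dt>0$, and the rest of the proof is unchanged. So in the heteroclinic case too, there may be no regular generating form.
\end{remark}

\section{Conclusion and future research}

Whether the action series gives the lobe volume is decided at the invariant manifolds of codimension two. Those of higher codimension contribute no boundary term, even when the iterates of $\lambda$ grow. Those of codimension two contribute the integral of $\lambda$ over a shadow. With this term included, the formula holds in all dimensions and converges exponentially.

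We have taken the lobe as given, as in \cite{LM09}. It would be useful to have conditions for its existence far from integrability. It also remains to test \eqref{eq:series} numerically, for instance against the fluxes computed in \cite{FBK23}.

\appendix

\section{Some Notation}

A \emph{chain} is a compactly supported integral current \cite[Ch.~4]{Federer69}. The reader may think of a finite sum of compact, oriented, piecewise $C^1$ submanifolds. The \emph{mass} of a chain $Z$ is its volume counted with multiplicity, and $\|Z\|$ is the corresponding measure. We write $g(Z)$ for the image of $Z$ under a $C^1$ map, so that $\int_{g(Z)}\omega=\int_Zg^*\omega$.

If $G(u,y)$ is a $C^1$ homotopy from $g_0$ to $g_1$, then \cite[\S4.1.9]{Federer69}
\begin{equation}\label{eq:homotopy}
\begin{gathered}
 g_1(Z)-g_0(Z)=\partial G([0,1]\times Z)+G([0,1]\times\partial Z)\;,\\
 \mass\,G([0,1]\times Z)\le C\int\max_u|\partial_uG(u,y)|\,d\|Z\|(y)\;,
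\end{gathered}
\end{equation}
where $C$ depends only on a bound for $D_yG$. If $G$ is followed by another map, the area formula allows us to insert a bound for the Jacobian of that map along the track of $y$ under the last integral. We also use Whitney's theorem that an embedded $C^1$ submanifold is a $C^1$ retract of one of its neighborhoods \cite[\S\S3.1.19--20]{Federer69}.

\begin{thebibliography}{99}
\bibitem{BK84} D.~Bensimon and L.~P.~Kadanoff, Extended chaos and disappearance of KAM trajectories, \emph{Physica D} 13 (1984) 82--89.
\bibitem{DLS08} A.~Delshams, R.~de la Llave and T.~M.~Seara, Geometric properties of the scattering map of a normally hyperbolic invariant manifold, \emph{Adv. Math.} 217 (2008) 1096--1153.
\bibitem{Easton91} R.~W.~Easton, Transport through chaos, \emph{Nonlinearity} 4 (1991) 583--590.
\bibitem{Federer69} H.~Federer, \emph{Geometric Measure Theory}, Springer, 1969.
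\bibitem{Fenichel74} N.~Fenichel, Asymptotic stability with rate conditions, \emph{Indiana Univ. Math. J.} 23 (1974) 1109--1137.
\bibitem{FBK23} M.~Firmbach, A.~B\"acker and R.~Ketzmerick, Partial barriers to chaotic transport in 4D symplectic maps, \emph{Chaos} 33 (2023); arXiv:2210.09863.
\bibitem{GH83} J.~Guckenheimer and P.~Holmes, \emph{Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields}, Springer, 1983.
\bibitem{HPS77} M.~W.~Hirsch, C.~C.~Pugh and M.~Shub, \emph{Invariant Manifolds}, Lecture Notes in Math. 583, Springer, 1977.
\bibitem{KH95} A.~Katok and B.~Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, Cambridge University Press, 1995.
\bibitem{LM09} H.~E.~Lomel\'{\i} and J.~D.~Meiss, Resonance zones and lobe volumes for volume-preserving maps, arXiv:0812.1810; published in \emph{Nonlinearity} 22 (2009). Numbering refers to the preprint.
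\bibitem{MacKay94} R.~S.~MacKay, Transport in 3D volume-preserving flows, \emph{J. Nonlinear Sci.} 4 (1994) 329--354.
\bibitem{MMP84} R.~S.~MacKay, J.~D.~Meiss and I.~C.~Percival, Transport in Hamiltonian systems, \emph{Physica D} 13 (1984) 55--81.
\bibitem{MMP87} R.~S.~MacKay, J.~D.~Meiss and I.~C.~Percival, Resonances in area-preserving maps, \emph{Physica D} 27 (1987) 1--20.
\bibitem{Meiss97} J.~D.~Meiss, Average exit time for volume-preserving maps, \emph{Chaos} 7 (1997) 139--147.
\bibitem{Meiss15} J.~D.~Meiss, Thirty years of turnstiles and transport, \emph{Chaos} 25 (2015); arXiv:1501.04364.
\bibitem{Moser65} J.~Moser, On the volume elements on a manifold, \emph{Trans. Amer. Math. Soc.} 120 (1965) 286--294.
\bibitem{MM12} B.~A.~Mosovsky and J.~D.~Meiss, Transport in transitory, three-dimensional, Liouville flows, \emph{SIAM J. Appl. Dyn. Syst.} 11 (2012) 1785--1816.
\end{thebibliography}

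\end{document}
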